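\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{punchline}{Punchline}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fN}{\mathfrak N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}

\title{Rationality and Witt classes of defect orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in the framework of conformal nets, that every generalised orbifold
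of a unitary rational CFT is rational and has the same Witt class. Only the
stress tensor has to be continuous across the orbifolding defect, which may
generate an infinite tensor category. As applications we classify rational
toroidal CFTs up to generalised orbifolds, and we give infinitely many orbifold
equivalent Landau-Ginzburg models whose coset CFTs are not orbifold equivalent.
\end{abstract}

\maketitle

\section{Orbifolds via twisted sector algebras}

A generalised orbifold of a two-dimensional field theory is specified by a
topological defect $A$ with the structure of a symmetric separable Frobenius
algebra \cite{FFRS09,CR}; see \cite{BCP} for a review. The new theory is built
in two steps. One collects the fields on which $A$ can end, and one keeps the
image of the projector that encircles such a field with $A$.

In rational CFT this is well understood when $A$ is transparent to a fixed
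rational chiral algebra. Then $A$ lives in a fusion category, and any two
consistent theories built on that chiral algebra are orbifolds of one another
\cite{FFRS09}. But a topological defect only has to be transparent to the stress
tensor. For $c\geq1$ such defects can generate infinite tensor categories. It is
then not evident that the orbifold is rational, let alone which rational
theories can occur.

\medskip

Our aim is to remove the restriction on $A$ for unitary theories. The main
result is Punchline~\ref{main}: \emph{every generalised orbifold of a rational
theory is rational, the Witt classes of its chiral algebras are those of the
original theory, and modular invariance is inherited.}

Witt invariance was put forward by M\"oller and Rayhaun. They prove it for vertex
operator algebras linked by a chain of common strongly rational conformal
subalgebras \cite[Thm.\,5.1]{MR}. For a general interface between two theories
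that are both assumed rational they give a physical argument. It starts from the
assertion that the interface extends to topological surfaces in three
dimensions. We assume neither the rationality of the second theory nor the
existence of these surfaces. Instead we construct the Lagrangian algebra that
describes them.

\medskip

We work with nets of von Neumann algebras. \emph{Intervals} are bounded open
intervals in $\R$. We write $I<J$ if $I$ lies to the left of $J$, where the two
may touch, and $I\Subset J$ if $\bar I\subset J$. In dimension $d=1$ a
\emph{region} is an interval, and $O\prec O'$ means $O<O'$. In dimension $d=2$ a
region is a double cone $I\times J$ in light-cone coordinates. There
$I\times J\prec I'\times J'$ means $I<I'$ and $J>J'$, so that the first cone lies
in the left spacelike complement of the second.

Let $\cG$ be the universal cover of $\mathrm{Diff}_+(S^1)$, and $G\subset\cG$ that
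of the M\"obius group. They act on the universal cover of $S^1=\R\cup\{\infty\}$,
of which $\R$ is one sheet. A \emph{net} $\fD$ is an isotonous family of von
Neumann algebras $\fD(O)$ on a separable Hilbert space $H$. It comes with a unit
vector $\Omega$ and a continuous projective unitary representation $U$ of $\cG^d$
with positive central charges, subject to three axioms:
\begin{enumerate}
\item $U|_{G^d}$ is a positive energy representation with invariant subspace
$\C\Omega$.
\item $\Omega$ is cyclic and separating for every $\fD(O)$.
\item $U(g)\fD(O)U(g)^*=\fD(gO)$ whenever $O$ and $gO$ are regions, and $U(g)$
commutes with $\fD(O)$ if $g$ fixes $O$ pointwise.
\end{enumerate}
We write $\omega$ for the vacuum state. A \emph{CFT} is a net that is local,
meaning that the algebras of $O\prec O'$ commute.

The local algebras of a CFT are type III factors, and they contain $U(g)$ for $g$
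supported in the region. For $d=1$ a CFT extends to a Haag dual conformal net on
the circle \cite{GLW,Re,KL}. We use two deeper facts about such a chiral CFT $\A$.
\begin{itemize}
\item[(F1)] $\A$ is split: for $K\Subset L$ there is a type I factor between
$\A(K)$ and $\A(L)$ \cite{MTW}.
\item[(F2)] Let an interval $L$ be cut into consecutive intervals $I<K<J$, and
put
\[
\mu_\A=[\A(K)'\cap\A(L):\A(I)\vee\A(J)]\,.
\]
If $\mu_\A<\infty$ we call $\A$ \emph{rational}. In that case $\A$ is strongly
additive, so removing a point from an interval does not shrink the algebra
generated \cite{LX}. Moreover its DHR endomorphisms of finite dimension form a
unitary modular category $\Rep\A$ of dimension $\mu_\A$ \cite{KLM}.
\end{itemize}
Here $[M:N]\in[1,\infty]$ is the minimal index of a subfactor. It is
multiplicative along chains of factors \cite{Lo92}. It is unchanged by passing
to commutants or tensoring with a factor.

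Recall that the index $\lambda$ of a conditional expectation $E:M\to N$ between
type III factors is the least number with $E(x)\geq\lambda^{-1}x$ for all
$x\geq0$. If $N'\cap M=\C$ and $[M:N]<\infty$, there is exactly one normal
expectation, and $\lambda=[M:N]$. For $\lambda<\infty$ we call $v\in M$ a
\emph{generator} if $v^*v=1$ and $E(vv^*)=\lambda^{-1}$.

\begin{lemma}\label{gen}
Generators exist, any two are related by $v'=uv$ with $u\in N$ unitary, and
\begin{equation}\label{expand}
x=\lambda E(xv^*)\,v\qquad\text{for all }x\in M\,.
\end{equation}
The map $x\mapsto v^*xv$ is a conditional expectation $N'\to M'$. It does not
depend on $v$, and $v^*xv\geq\lambda^{-1}x$ for $x\geq0$.
\end{lemma}

\begin{proof}
A generator $v$ satisfying \eqref{expand} exists by \cite{LR95}. Note that
$n=\lambda E(nvv^*)$ for $n\in N$, so $nv$ determines $n$. Any other generator is
$v'=uv$ with $u\in N$. Its two defining relations give $uu^*=1$ and
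$(1-u^*u)v=0$. Hence $u$ is unitary and \eqref{expand} holds for $v'$.

For $m\in M$ we have $vm=\gamma(m)v$ and $mv^*=v^*\gamma(m)$, where
$\gamma(m)=\lambda E(vmv^*)\in N$. So $v^*xv$ commutes with $m$ if $x\in N'$, and
it equals $x$ if $x\in M'$. Replacing $v$ by $uv$ does not change it. Finally
$w=\lambda^{1/2}E(v)$ satisfies $w^*v=\lambda^{-1/2}$ by \eqref{expand}, and so
$w^*w=1$. For positive $x\in N'$ this gives
$v^*xv\geq v^*x^{1/2}ww^*x^{1/2}v=\lambda^{-1}x$.
\end{proof}

A \emph{subtheory} of a net $\fD$ is a local, isotonous, covariant family of von
Neumann subalgebras $\fB(O)\subset\fD(O)$ with two further properties. First, it
contains the stress tensor: $U(g)\in\fB(O)$ for $g$ supported in $O$. Second, it
has finite index: there are normal conditional expectations $E:\fD(O)\to\fB(O)$
that are compatible with inclusions, preserve $\omega$, and satisfy
$E(x)\geq\epsilon x$ for $x\geq0$ and some $\epsilon>0$.

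We will repeatedly use Mautner's lemma. In a unitary representation of $G$, every
eigenvector of the dilation group of an interval is $G$-invariant.

\begin{lemma}\label{sub}
A subtheory $\fB$ is a CFT on its vacuum subspace. The inclusion
$\fB(O)\subset\fD(O)$ is an irreducible inclusion of type III factors, whose
index $[\fD:\fB]$ does not depend on $O$. A generator for $O$ is a generator for
every larger region.
\end{lemma}

\begin{proof}
The projection $e:x\Omega\mapsto E(x)\Omega$ onto $\overline{\fB(O)\Omega}$ is
independent of $O$, by compatibility and cyclicity. Its range is therefore
invariant under $G^d$ and under diffeomorphisms supported in regions. These
generate $\cG^d$, so $\fB$ is a CFT on $eH$.

As $\fB(O)$ is a factor, the bound on $E$ makes $\fB(O)'\cap\fD(O)$
finite-dimensional. This space is spanned by eigenoperators $x$ of the dilations
of $O$. For these $x\Omega\in\C\Omega$ by Mautner's lemma, so $x\in\C$. The index
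is constant by covariance. The last claim then follows from the definition of a
generator.
\end{proof}

\medskip

We can now say what is being gauged. A subtheory $\fB\subset\fD$ is
\emph{left-local} if $\fB(O)$ commutes with $\fD(O')$ whenever $O\prec O'$. It is
\emph{right-local} if the same holds whenever $O'\prec O$. An \emph{orbifolding
defect} $A$ for a CFT $\fB$ is a net $\fD$ containing $\fB$ as a left-local
subtheory. We set $\dim A=[\fD:\fB]$.

This is the operator-algebraic form of a connected unitary symmetric separable
Frobenius algebra of topological defects, and we adopt it as the definition. To
see the correspondence, take a generator $v\in\fD(O)$ and put $\lambda=\dim A$.
The endomorphism $\theta(b)=\lambda E(vbv^*)$ of $\fB$ satisfies $vb=\theta(b)v$.
It acts trivially to the left of $O$, and trivially on the stress tensor on both
sides of $O$. So it is a topological line ending in $O$. Up to scale, $E(v)$ and
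$E(vvv^*)$ are the unit and comultiplication of a Frobenius algebra on this
line, called its Q-system \cite{LR95}. The algebra $\fD(O)=\fB(O)v$ consists of
the fields on which the line can end. Nothing is assumed about the tensor
category that $\theta$ generates.

An \emph{interface} between CFTs $\fB_1$ and $\fB_2$ is a net $\fD$ containing
$\fB_1$ as a left-local and $\fB_2$ as a right-local subtheory. This is the
notion of phase boundary of \cite{BKLR}, except that the two theories need not
share a subnet of finite index. They have the same central charges because they
share $U$.

The second step of the orbifold construction now takes a simple form. For
$x\in\fD(O)$ we encircle $x$ with $A$ by setting
\begin{equation}\label{proj}
P(x)=v^*xv\,,\qquad v\in\fD(O')\text{ a generator},\quad O'\prec O\,.
\end{equation}

\begin{punchline}\label{orb}
For every orbifolding defect $A$, the algebras $(\fB/A)(O)=P(\fD(O))$ form a
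right-local subtheory of $\fD$ with $[\fD:\fB/A]\leq\dim A$. Thus the orbifold
$\fB/A$ is a CFT, and $\fD$ is an interface between $\fB$ and $\fB/A$.
\end{punchline}

\begin{proof}
Any two regions to the left of $O$ lie in a common region $\hat O\prec O$, and
$x\in\fB(\hat O)'$. By Lemmas~\ref{gen} and~\ref{sub}, $P(x)$ is independent of
$O'$ and $v$, and it commutes with $\fD(O')$ for all $O'\prec O$.

Taking $O'$ small and close to $O$ shows that $P(x)\in\fD(O_n)$ for regions $O_n$
shrinking to $O$. We have $O_n=g_nO$ for affine maps $g_n\to1$, so
$P(x)\in\fD(O)$ by continuity of $U$. Hence $P$ is a normal conditional
expectation onto
\[
\{x\in\fD(O)\mid x\text{ commutes with }\fD(O')\text{ for all }O'\prec O\}\,,
\]
and $P(x)\geq(\dim A)^{-1}x$ for $x\geq0$. These algebras are isotonous and
right-local, and they contain the stress tensor by axiom (3). The maps $P$ are
compatible with inclusions. They commute with $\Ad U(g)$, which sends generators
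to generators.

It remains to show that $\omega\circ P=\omega$. Let $x_n$ be the averages of $x$
over growing cubes in the dilation group $\R^d$ of $O$. The mean ergodic theorem
and Mautner's lemma give $x_n\Omega\to\omega(x)\Omega$. Since $\Omega$ is
separating, $x_n\to\omega(x)1$ strongly. The normal state $\omega\circ P$ is
dilation invariant, so $\omega(P(x))=\lim\omega(P(x_n))=\omega(x)$.
\end{proof}

\begin{example}[Rational defects]\label{exrat}
Let $\A,\bar\A$ be rational chiral CFTs. Let $\fB_1,\fB_2$ be irreducible local
extensions of $\fN=\A\otimes\bar\A$ of finite index. This index is at most
$(\mu_\A\mu_{\bar\A})^{1/2}$. Equality is the algebraic form of modular
invariance \cite{BKL}.

An irreducible component $\fD$ of the braided product of \cite{BKLR} is a
relatively local finite-index extension of $\fN$. It contains $\fB_1$
left-locally and $\fB_2$ right-locally. Let us check that it is a net in our
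sense. Its Hilbert space is a finite sum of sectors of $\fN$ containing the
vacuum once, so it carries $U$ with positive energy \cite{DFK,We}. Given $g$ and
$O=I\times J$ as in axiom (3), write $g=g_1g_2$, where $g_1$ is supported in a
region and $g_2$ fixes $O$ pointwise. By strong additivity $U(g_2)$ lies in the
algebra generated by chiral operators localised in $\R\setminus I$ and
$\R\setminus J$, so it commutes with $\fD(O)$. The operator $\Ad U(g_1)$
multiplies a generator of $\fD(O)$ over $\fN(O)$ by a charge transporter from $O$
to $gO$. Hence it maps $\fD(O)$ onto $\fD(gO)$.

So $\fD$ is an interface and $\fB_2\subset\fB_1/A$. If $\fB_2$ is modular
invariant, the bound on the index forces $\fB_2=\fB_1/A$. This is the result of
\cite{FFRS09} in the form given to it in \cite{BKLR}.
\end{example}

\begin{example}[Only the stress tensor in common]
Let $\A$ be the $SU(2)_1$ net, and let $\Gamma_1,\Gamma_2\subset SO(3)$ be finite
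subgroups that generate a dense subgroup. Then $\A$ is an interface between the
rational nets $\A^{\Gamma_1}$ and $\A^{\Gamma_2}$. Their intersection is the
irrational Virasoro net $\A^{SO(3)}$ with $c=1$. This interface happens to be a
composite of two rational ones. We will not need any such decomposition.
\end{example}

\section{Witt classes via twisted sector algebras}

For a two-dimensional net $\fD$, let $H_L\subset H$ be the space of vectors
invariant under $1\times G$. The \emph{left chiral part} of $\fD$ is
\[
\D(I)=\{x\in\fD(I\times J)\mid x\Omega\in H_L\}\,,
\]
and the right chiral part $\bar\D(J)$ is defined likewise. For a CFT $\fB$ these
are its maximal chiral algebras $\A,\bar\A$ \cite{Re}. We call $\fB$
\emph{rational} if $\A$ and $\bar\A$ are rational and $\fN=\A\otimes\bar\A$ has
finite index in $\fB$. We then put
\[
\mu_\fB=\mu_\A\,\mu_{\bar\A}\,/\,[\fB:\fN]^2\ \geq 1\,,
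\]
so that $\fB$ is modular invariant iff $\mu_\fB=1$.

\begin{lemma}\label{chiral}
If $\fD$ is an interface between $\fB_1$ and $\fB_2$, then $\D$ is an interface
between $\A_1$ and $\A_2$, and $\bar\D$ is one between $\bar\A_2$ and $\bar\A_1$.
The indices $[\D:\A_i]$ and $[\bar\D:\bar\A_i]$ are at most $[\fD:\fB_i]$.
\end{lemma}

\begin{proof}
Let $x\in\D(I)$ and let $g\in1\times G$ be close to the identity. Then $x$ and
$U(g)xU(g)^*$ lie in a common local algebra and agree on $\Omega$, so they are
equal. Hence $x$ commutes with $U(1\times G)$, and $\D(I)$ does not depend on $J$.

Averaging over the dilations of $J$, as in the proof of Punchline~\ref{orb},
shows that $\D(I)\Omega$ is dense in $H_L$. The groups $U(\cG\times1)$ and
$U(1\times G)$ commute, since $G$ is perfect. So $\D$ is a net on $H_L$ and the
$\A_i$ contain its stress tensor. The projections $e_i$ commute with
$U(1\times G)$, so $E_i$ restricts to an expectation $\D(I)\to\A_i(I)$ with the
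same lower bound. For $I<I'$ choose any $J>J'$. Then $I\times J\prec I'\times J'$,
which gives the one-sided localities. For the right chiral part the order is
reversed.
\end{proof}

Recall that modular categories $\cC_1,\cC_2$ are \emph{Witt equivalent} iff
$\cC_1\boxtimes\cC_2^{\rev}$ contains a Lagrangian algebra. This is a connected
commutative separable algebra of dimension $(\dim\cC_1\dim\cC_2)^{1/2}$
\cite{DMNO}. The heart of the matter is the following statement in one dimension.

\begin{punchline}\label{core}
Let $\D$ be an interface between chiral CFTs $\A_1$ and $\A_2$, and put
$\lambda_i=[\D:\A_i]$ and $\mu_i=\mu_{\A_i}$. Then
\begin{equation}\label{mu}
\lambda_2^2\,\mu_1=\lambda_1^2\,\mu_2\qquad\text{in }[1,\infty]\,.
\end{equation}
In particular $\A_1$ is rational iff $\A_2$ is. In that case $\Rep\A_1$ and
$\Rep\A_2$ are Witt equivalent.
\end{punchline}

If one $\A_i$ contains the other, the statement on rationality is due to Longo
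\cite{Lo03}, and \eqref{mu} is in \cite{KLM}. If they share a rational subnet of
finite index, Witt equivalence follows from the theory of left and right centres
\cite{BEK,FFRS06}. Our proof uses the relative commutant by which Longo and
Rehren construct boundary CFTs from a single rational net \cite{LR04,LR09}. The
point is that it still makes sense with different nets on its two sides, and
that its index can be computed from either side. A related notion of chiral
defect is studied in \cite{BDH}.

\begin{proof}
\emph{Step 1: $\D$ is split.} Let $K\Subset L$. By (F1) there is a type I factor
between $\A_1(K)$ and $\D(L)$. So multiplication extends to a normal homomorphism
$\pi_0$ on $\A_1(K)\vt\D(L)'$. With a generator $v\in\D(K)$ for $E_1$, define a
normal map on $\D(K)\vt\D(L)'$ by
\[
\pi(z)=\lambda_1\,\pi_0\big((E_1\otimes\mathrm{id})(z\,(v^*\otimes1))\big)\,v\,.
\]
By \eqref{expand} we have $\pi(x\otimes y)=xy$. Thus $\pi$ is a normal
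representation of a type III factor, and so it is implemented by a unitary
$H\otimes H\to H$. The image $F$ of $B(H)\otimes1$ is a type I factor with
$\D(K)\subset F\subset\D(L)$.

\smallskip
\emph{Step 2: counting from both sides.} Cut $L$ into consecutive intervals
$I<K<J$ and set
\begin{align*}
N&=\A_1(I)\vee\A_2(J)\,, & R&=\D(K)'\cap\D(L)\,,\\
T_i&=\A_i(K)'\cap\A_i(L)\,, & S_i&=\A_i(K)'\cap\D(L)\,.
\end{align*}
The one-sided localities give
\begin{equation}\label{incl}
N\subset R\subset S_i\,,\qquad
\A_1(I)\vee\D(J)\subset S_1\,,\qquad
\D(I)\vee\A_2(J)\subset S_2\,.
\end{equation}
By Step 1,
\[
R=(\D(K)'\cap F)\vt(F'\cap\D(L))\,,\qquad
S_i=(\A_i(K)'\cap F)\vt(F'\cap\D(L))\,.
\]
So these are factors and $[S_i:R]=\lambda_i$.

In the same way (F1) shows that $T_i$ is a factor with
$T_i\vee\A_i(K)=\A_i(L)$. Hence $T_i'\cap S_i\subset\A_i(L)'\cap\D(L)=\C$. The
expectation $E_i$ restricts to $S_i\to T_i$, with index at most $\lambda_i$. By
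\eqref{incl}, $S_i$ contains a generator $v$ for $E_i$, taken from $\D(J)$ if
$i=1$ and from $\D(I)$ if $i=2$. The projection $vv^*$ has expectation
$\lambda_i^{-1}$, so the index is exactly $\lambda_i$. Thus $[S_i:T_i]=\lambda_i$.

Choose $\hat J$ with $J\Subset\hat J$ and $I<\hat J$. Then
$\A_1(I)\subset\D(\hat J)'$, so by Step 1 the algebra $\A_1(I)\vee\D(J)$ is the
tensor product $\A_1(I)\vt\D(J)$. Its subfactors $\A_1(I)\vee\A_1(J)$ and $N$
therefore have indices $\lambda_1$ and $\lambda_2$. Passing through $T_1$ we find
$[S_1:\A_1(I)\vee\A_1(J)]=\lambda_1\mu_1$. It follows that
$[S_1:\A_1(I)\vee\D(J)]=\mu_1$ and $[S_1:N]=\lambda_2\mu_1$. Computing the last
index through $R$, and repeating the argument with $S_2$, we get
\[
\lambda_1\,[R:N]=\lambda_2\,\mu_1\,,\qquad
\lambda_2\,[R:N]=\lambda_1\,\mu_2\,.
\]
This proves \eqref{mu}. From now on let the $\mu_i$ be finite. Then
\begin{equation}\label{kappa}
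\kappa:=[R:N]=(\mu_1\mu_2)^{1/2}\,.
\end{equation}

\smallskip
\emph{Step 3: $N\subset R$ is irreducible.} Let $L_1$ be the interval made up of
$I$, $K$ and their common endpoint. Apply \eqref{expand} with a generator in
$\D(K)$, and use strong additivity of $\A_1$. This gives
$\D(L_1)=\A_1(I)\vee\D(K)$. Likewise $\D(L)=\D(L_1)\vee\A_2(J)$. So $N'\cap R$ is
the centre of $\D(L)$, which is $\C$.

\smallskip
\emph{Step 4: the Lagrangian algebra.} We now write $N(I,J)\subset R(I,J)$. Fix
$\tilde I<\tilde J$ with disjoint closures, and let
$\tilde E:\tilde R\to\tilde N$ be the expectation for this pair. For
$I\Subset\tilde I$ and $J\Subset\tilde J$ we have $R(I,J)\subset\tilde R$.

Let $Z$ be generated by the $\A_1$-algebras of the two components of
$\tilde I\setminus\bar I$ and the $\A_2$-algebras of the two components of
$\tilde J\setminus\bar J$. The inner components lie in the gap $K$ between $I$
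and $J$. The outer ones lie to the left and to the right of $L$, respectively.
Hence $R(I,J)$ commutes with $Z$. Strong additivity and Haag duality give
$Z'\cap\tilde N=N(I,J)$. So $\tilde E$ restricts to the unique expectation
$R(I,J)\to N(I,J)$. Both have index $\kappa$. Therefore a generator
$v\in R(I,J)$ is also a generator for $\tilde E$.

Define an endomorphism $\theta$ of $\tilde N$ and two elements of $N(I,J)$ by
\[
vn=\theta(n)v\,,\qquad w=\kappa^{1/2}\tilde E(v)\,,\qquad vv=xv\,.
\]
Then $\theta$ preserves $N(I,J)$ and is the identity on $Z$. On $N(I,J)$ the
triple $(\theta,w,x)$ is the Q-system of $N(I,J)\subset R(I,J)$ \cite{LR95}. It
has dimension $\kappa$, and it is connected by Step 3.

We extend $\theta$ to the abstract tensor product of the two chiral nets. For
larger intervals $\hat I\supset\tilde I$ and $\hat J\supset\tilde J$, choose
diffeomorphisms that fix $I$ and $J$ pointwise and map $\tilde I,\tilde J$ onto
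$\hat I,\hat J$. They conjugate $\theta$ to a normal endomorphism of
$\A_1(\hat I)\vt\A_2(\hat J)$. It agrees with $\theta$ on $N(I,J)$, and it is
trivial on the algebras of $\hat I\setminus\bar I$ and $\hat J\setminus\bar J$. By
strong additivity these two properties determine it, so the extensions are
compatible.

The resulting endomorphism is localised, and it is transportable because
compactly supported diffeomorphisms are inner. So it is a DHR endomorphism of
$\A_1\otimes\A_2$, that is, an object of $\Rep\A_1\boxtimes\Rep\A_2$ \cite{KLM}.
By strong additivity again, $w$ and $x$ are morphisms in this category.

Finally choose $I,I'\Subset\tilde I$ and $J,J'\Subset\tilde J$ with $I<I'$ and
$J'<J$. Let $v'\in R(I',J')$ be a generator, with endomorphism $\theta'$. By
Lemma~\ref{gen} we have $v'=uv$ for a unitary $u\in\tilde N$. Then
$\theta'=\Ad u\circ\theta$ on $\tilde N$, and hence everywhere. Thus $u$
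transports the first tensor factor to the right and the second to the left. By
the definition of the DHR braiding, $\varepsilon=u^*\theta(u)$ is the
self-braiding of $\theta$ in $\Rep\A_1\boxtimes(\Rep\A_2)^{\rev}$, up to the
overall choice of orientation.

Now $R(I',J')$ is contained in $\D(K)$, which commutes with $R(I,J)$. Therefore
\[
\theta(u)\,x\,v=vv'=v'v=u\,x\,v\,,
\]
and so $\varepsilon x=x$. The Q-system is thus commutative. By \eqref{kappa} it
is Lagrangian.
\end{proof}

We return to two dimensions and collect the result.

\begin{punchline}\label{main}
Let $\fD$ be an interface between two-dimensional CFTs $\fB_1$ and $\fB_2$. If
one of them is rational, then so is the other. Their left chiral algebras then
have Witt equivalent representation categories, and so do their right chiral
algebras. Moreover
\begin{equation}\label{mu2}
\mu_{\fB_2}/\mu_{\fB_1}=[\fD:\fB_2]^2/[\fD:\fB_1]^2\,.
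\end{equation}
In particular, let $\fB$ be rational and let $A$ be \emph{any} orbifolding defect.
\begin{enumerate}
\item $\fB/A$ is rational, with the same central charges and Witt classes as $\fB$.
\item If $\fB$ is modular invariant, then so is $\fB/A$, and $[\fD:\fB/A]=\dim A$.
\item The left chiral algebra of $\fB/A$ has at most $(\dim A)^2\mu_\A$
irreducible sectors, and likewise on the right.
\end{enumerate}
\end{punchline}

\begin{proof}
Lemma~\ref{chiral} and Punchline~\ref{core} give the claims about the chiral
algebras. We still have to control the index of $\fN_i=\A_i\otimes\bar\A_i$.

Fix $O=I\times J$ and choose $I'>I$ and $J'>J$. Then $I\times J'\prec I'\times J$.
So $\A_1(I)$ commutes with $\bar\D(J)$, and $\D(I)$ commutes with $\bar\A_2(J)$.
For $x\in\D(I)$ and $y\in\bar\D(J)$ we have $\omega(xy)=\omega(x)\omega(y)$. This is
because the projections onto the invariants of $1\times G$ and of $G\times1$
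multiply to the projection onto $\C\Omega$. As $\omega$ is faithful on $\fD(O)$,
each commuting pair generates a tensor product. Inside $\fD(O)$ we obtain the
subfactors
\[
\A_1\vt\bar\A_1\ \subset\ \A_1\vt\bar\D\ \supset\ \A_1\vt\bar\A_2\ \subset\
\D\vt\bar\A_2\ \supset\ \A_2\vt\bar\A_2\,.
\]
With $\bar\lambda_i=[\bar\D:\bar\A_i]$, multiplicativity gives
$[\fD:\fN_1]\,\lambda_2\bar\lambda_2=[\fD:\fN_2]\,\lambda_1\bar\lambda_1$. Hence
$[\fB_1:\fN_1]$ is finite iff $[\fB_2:\fN_2]$ is. Combining this identity with
\eqref{mu} for both chiralities yields \eqref{mu2}.

Now apply this to the interface of Punchline~\ref{orb}, which proves (1). There
$[\fD:\fB/A]\leq[\fD:\fB]$, so $1\leq\mu_{\fB/A}\leq\mu_\fB$ by \eqref{mu2}. This
proves (2). For (3), the number of irreducible sectors is at most the
$\mu$-index. By \eqref{mu} the latter is at most $\lambda_2^2\mu_\A$, and
$\lambda_2\leq\dim A$.
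\end{proof}

Call two CFTs of the same dimension $d$ \emph{orbifold equivalent} if they are
joined by a finite chain of interfaces, each read in either direction. The
intermediate theories need not be modular invariant. The sufficient condition
of \cite{FFRS09}, equality of the chiral algebras, then relaxes to one that is
also necessary.

\begin{corollary}
Two rational two-dimensional CFTs are orbifold equivalent iff their left chiral
algebras are orbifold equivalent and their right chiral algebras are orbifold
equivalent.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{chiral}. Conversely, a rational $\fB$ is itself an
interface between $\fN$ and $\fB$. A chiral interface tensored with a fixed CFT
of the other chirality is a two-dimensional interface. So we can pass from
$\fB_1$ to $\fN_1$, change one chiral factor at a time, and pass from $\fN_2$ to
$\fB_2$.
\end{proof}

\begin{example}[Toroidal CFTs]
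A rational toroidal CFT is given by an even self-dual lattice in $\R^{p,q}$ whose
purely left- and right-moving sublattices $\Lambda,\bar\Lambda$ have ranks $p,q$.
It is a modular invariant extension of the lattice nets of $\Lambda$ and
$\bar\Lambda$. We claim:

\emph{Two such theories are generalised orbifolds of each other iff
$\Lambda_1\otimes\Q\cong\Lambda_2\otimes\Q$ and
$\bar\Lambda_1\otimes\Q\cong\bar\Lambda_2\otimes\Q$ as quadratic spaces. No
irrational theory is a generalised orbifold of one of them.}

If the isometries exist, there are common sublattices of full rank, and
Example~\ref{exrat} applies. Conversely, an interface forces equal central
charges and hence equal ranks. The lattice net of $\Lambda_i$ has the pointed
representation category of the discriminant form $\Lambda_i^*/\Lambda_i$
\cite{DX,Gui}. The Witt group of such forms embeds into that of modular
categories \cite[Sect.\,5.3]{DMNO}. So by Punchline~\ref{main} the two
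discriminant forms are Witt equivalent. Even lattices with equal signature and
Witt equivalent discriminant forms are rationally isometric; see \cite{MR} for
this classical fact. The same argument applies on the right. The last sentence
of the claim is Punchline~\ref{main}(1).

For a single boson, topological interfaces were studied in \cite{FGRS}. Our
argument holds in every rank and does not require the defect to preserve any
current.
\end{example}

\begin{example}[Landau-Ginzburg models]
The orbifold equivalences between ADE potentials \cite{CR,CRCR} match those
between the $\mathcal N=2$ minimal models. We show that this agreement ends in
two variables. Let $n\geq7$ be coprime to $6$, put $h=2n$, and define potentials
by
\[
V(x,y)=x^h+y^n\,,\qquad W(u+v,uv)=u^h+v^h\,.
\]
In Xu's notation $G(m,m',k)$ for Kazama-Suzuki cosets \cite{Xu}, the CFTs
associated with $V$ and $W$ \cite{LVW} have the bosonic chiral algebras
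\[
\A_V=G(1,1,h-2)\otimes G(1,1,n-2)\,,\qquad \A_W=G(2,1,h-3)\,.
\]
Both have $c=6-18/h$. We claim:

\emph{$V$ and $W$ are orbifold equivalent potentials. But a CFT whose left chiral
algebra is a finite-index local extension of $\A_V$ is never orbifold equivalent
to one whose left chiral algebra is such an extension of $\A_W$.}

This covers every choice of modular invariant and GSO projection.

\smallskip
For the first claim write $W=W(a,b)$, and set $u=x$ and $v=a-x$. Then
$W-V=f_1g_1+f_2g_2$ with
\[
f_1=v^2-y\,,\quad f_1g_1=v^h-y^n\,,\qquad
f_2=b-uv\,,\quad f_2g_2=W(a,b)-u^h-v^h\,.
\]
Let $X$ be the corresponding Koszul matrix factorisation. It is the fusion of two
variable transformation defects in the sense of \cite{BF}. By \cite{CR} it
suffices to show that both quantum dimensions of $X$ are invertible. By
\cite{CM} they are, up to sign, the residues of
$\operatorname{str}(\partial_xd_X\,\partial_yd_X\,\partial_ad_X\,\partial_bd_X)$
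with denominators $(V_x,V_y)$ and $(W_a,W_b)$. Invertibility is decided by
setting the remaining variables to zero.

Each derivative of $d_X$ is linear in four Clifford generators. So the supertrace
is, up to sign, the Jacobian determinant of $(f_1,g_1,f_2,g_2)$. In the
coordinates $(v,y,u,b)$ this is block triangular. It equals $\Delta_1\Delta_2$,
where
\[
\Delta_1=hv\,\frac{v^{h-2}-y^{n-1}}{v^2-y}\,,\qquad
\Delta_2=\frac{hu^{h-1}-W_a-vW_b}{b-uv}\,.
\]
At $a=b=0$ we have $v=-x$ and $\Delta_2=hx^{h-3}$. The coefficient of
$x^{h-2}y^{n-2}$ in $\Delta_1\Delta_2$ is $-h^2$, so the first residue is
$-h^2/(hn)=-2$.

At $x=y=0$ we have $\Delta_1=ha^{h-3}$ and $\Delta_2=-Q$, where $bQ=W_a+aW_b$.
Since $W_b\equiv-ha^{h-2}$ modulo $b$, the transformation law for residues gives
\[
\Res\left[\frac{-ha^{h-3}Q\,da\,db}{W_a,\ W_b}\right]
=\Res\left[\frac{-ha^{h-3}\,da\,db}{b,\ W_b}\right]=-1\,.
\]
This proves the first claim.

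\smallskip
For the second claim we compute Witt classes modulo the subgroup
$\mathcal W_{\mathrm{pt}}$ of pointed classes. The cosets are rational. Together
with their denominators they have finite index in their numerators
\cite[Thm.\,2.4]{Xu}. The $SU(N)_k$ net has the representation category
$\cC(\mathfrak{sl}_N,k)$ \cite{Wa,Gui}, and the $U(1)$ and fermionic factors are
pointed. A finite-index extension does not change the Witt class, by
Punchline~\ref{core}. Hence
\[
[\A_V]\equiv[\cC(\mathfrak{sl}_2,h-2)]\,[\cC(\mathfrak{sl}_2,n-2)]\,,\qquad
[\A_W]\equiv[\cC(\mathfrak{sl}_3,h-3)]\,[\cC(\mathfrak{sl}_2,h-2)]^{-1}.
\]
A modular category has \emph{property S} if it is not pointed and has neither
non-trivial fusion subcategories nor non-trivial connected commutative separable
algebras. The three classes above have the following representatives with
property S, modulo $\mathcal W_{\mathrm{pt}}$:
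\begin{itemize}
\item the local modules $\mathcal T$ over the simple current algebra in
$\cC(\mathfrak{sl}_2,h-2)$, as $4\mid h-2$ and $h-2\neq4,8,28$
\cite[Sect.\,6.4]{DMNO};
\item the integer spin part $\mathcal F$ of $\cC(\mathfrak{sl}_2,n-2)$, as $n-2$ is
odd and at least $3$ \cite[Sect.\,6.4]{DMNO};
\item the triality zero part $\mathcal S$ of $\cC(\mathfrak{sl}_3,h-3)$, as
$3\nmid h-3$ and $h-3>5$ \cite{Sch}.
\end{itemize}
Suppose that $[\A_V]=[\A_W]$. The group $\mathcal W_{\mathrm{pt}}$ is torsion, so
some tensor power of
$\mathcal S\boxtimes\mathcal T^\rev\boxtimes\mathcal T^\rev\boxtimes\mathcal F^\rev$
is a Drinfeld centre. If a product of categories with property S is a Drinfeld
centre, then its factors can be paired off into mutually reverse ones
\cite[Thm.\,5.19]{DMNO}. So $\mathcal S$ is equivalent to $\mathcal T$,
$\mathcal F$ or $\mathcal S^\rev$.

The first two cases are excluded by size. We have
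$\dim\cC(\mathfrak{sl}_2,m-2)=m/(2\sin^2\frac\pi m)\leq m^3/8$, whereas for
$h\geq14$
\[
\dim\mathcal S=\frac{h^2}{64\sin^4\frac\pi h\,\sin^2\frac{2\pi}h}
>\frac{h^8}{256\,\pi^6}>\frac{h^3}8\,.
\]
The third case would force the multiplicative central charge of $\mathcal S$ to
be real. But it is $\pm\mathrm i\,\mathrm e^{-6\pi\mathrm i/h}$, whose order is
divisible by $n$. So $[\A_V]\neq[\A_W]$, and the second claim follows from
Lemma~\ref{chiral} and Punchline~\ref{core}.

The identification of the cosets with the infrared limits of $V$ and $W$ is a
physical statement, and neither claim uses it. Granting it, an orbifold
equivalence of B-twisted models need not come from any topological interface of
the CFTs, even one that breaks supersymmetry.
\end{example}

We close with what is not proved here. Positivity enters through the index, so
we make no claim about non-unitary theories. We also do not show that central
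charges and Witt classes form a complete invariant of orbifold equivalence. For
vertex operator algebras that is the conjecture \cite[Conj.\,5.6]{MR}. The
corollary reduces its analogue for full CFTs to the chiral question.

\end{document}
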